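\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Beh}{\mathrm{Beh}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\linit}{\ell_{\mathrm{init}}}
\newcommand{\lfin}{\ell_{\mathrm{fin}}}

\title{The Decidability of Reachability Problems for Counter Machines with Polyhedral Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which integer loops, given by a conjunction of linear inequalities, can be accelerated exactly by a vector addition system with states (VASS). For a loop with arbitrarily long runs, this is possible if and only if its recession cone $C$ satisfies $C^m\subseteq C^n$ for some $m<n$. Reachability and termination are decidable for all such loops. We then drop the assumption of flat control and prove a dichotomy. Fix any control graph with octagonal transitions, and let the constants and the finite control vary. Either all the resulting machines are effectively equivalent to VASS, or one of them implements a zero test, so that two copies of it and a VASS simulate Minsky machines. Which case holds is decidable in polynomial space.
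\end{abstract}

\section{Introduction}

Two counters with zero tests suffice for undecidability \cite{Minsky}, so a decision procedure for counter machines has to restrict the model. One line of work restricts the operations and allows any control graph. Its central model is the vector addition system with states (VASS) \cite{Mayr,Kosaraju}. Another line allows richer operations, but requires the control graph to be \emph{flat}, that is, free of nested loops. Its method is \emph{acceleration}: a loop $R$ is replaced by a Presburger definition of its \emph{closed form} $\{(n,x,x')\mid (x,x')\in R^n\}$. Bozga, Iosif and Kone\v{c}n\'y \cite{BIK} use it to show that reachability is NP-complete for flat machines whose loops are \emph{octagons}, i.e.\ conjunctions of inequalities $\pm x\pm y\le c$.

Their theorem restricts both the loops and the control graph, and we ask how far each restriction can be lifted. Both answers are stated in terms of the \emph{shape} of a transition, which is the rational cone obtained by setting all its constants to zero.

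Our first result (Theorem~\ref{thm:loops}) concerns a loop defined by an arbitrary conjunction of linear inequalities. If the loop has arbitrarily long runs, its closed form is definable by a VASS exactly when its shape $C$ is \emph{stretchable}, meaning that $C^m\subseteq C^n$ for some $m<n$. This covers octagons, affine loops with the finite monoid property, nondeterministic transfers of tokens and Petri nets. Since Petri nets are covered, VASS cannot be replaced by Presburger arithmetic. It follows that flat reachability and termination are decidable for stretchable loops.

Our second result (Theorem~\ref{thm:dichotomy}) concerns any control graph labeled by shapes that have finitely many compositions, as octagonal shapes always do. We identify one effectively recognizable pattern, called a \emph{barrier}. Without a barrier, every machine of the given form is equivalent to a VASS. With a barrier, some machine of that form implements a zero test. This gives the exact decidability border for parallel compositions of such machines and VASS. For instance, reachability is decidable for octagonal machines with arbitrarily nested loops, provided that the transitions in each strongly connected component differ only in their constants.

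Both positive results use the same simulation. A step of a machine is a bounded vector plus a sum of generators $(a,b)$ of its shape. The VASS treats a generator as a token that consumes $a$ when it is created and delivers $b$ when it is removed. As it has no zero tests, it may remove a token late. We show that such delays can be repaired by adding homogeneous integer runs. The main difficulty is to keep the denominators of these runs bounded when the delay grows. For this we prove a fact of convex geometry: if a polyhedral cone $E$ satisfies $E\subseteq E^2$, then every pair in $E$ is joined by an $E$-path through a periodic point (Theorem~\ref{thm:anchor}). Applied to dual cones, the same fact turns a barrier into a zero test.

\subsection{Related Work}

Presburger closed forms are known for difference bounds \cite{CJ} and octagonal \cite{BGI,BIK} relations, and for affine updates whose matrix has finitely many powers \cite{Boigelot,FL}. Stretchability extends the last condition from matrices to nondeterministic relations. Our results do not subsume the NP bound of \cite{BIK}, because the larger classes considered here are Ackermann-hard. Silverman and Kincaid \cite{SK} over-approximate loops by rational vector addition systems with resets, whereas our translation is exact.

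Ben-Amram, Genaim and Masud \cite{BGM} encode a Petri net by one conjunctive loop. Theorem~\ref{thm:loops} says when a translation in the opposite direction exists. Termination of general conjunctive integer loops was recently proved undecidable by Karimov, Ouaknine and Worrell \cite{KOW} and by Zhao, Zhao and Gan \cite{ZZG}. Both proofs use control graphs whose transitions share their linear part, so some hypothesis is needed even when there is only one shape.

The closest positive result is that transitions which are Presburger-definable and \emph{monotone} (invariant under adding $(z,z)$, for $z\in\N^d$) add no power to VASS; see Guttenberg, Czerwi\'nski and Lasota \cite{GCL}. The use of late tokens comes from this kind of weak simulation. Our transitions need not be monotone, and octagons usually are not.

Blondin and Raskin \cite{BR} prove a dichotomy for affine VASS, according to the class of matrices that may be applied to the counters. Resets lead to undecidability over $\N$ \cite{DFS} but not over $\Z$ \cite{HH}, and affine updates that generate a finite monoid remain decidable over $\Z$ \cite{BHMR}. Our dichotomy applies to each control graph separately, and allows guards and nondeterministic updates.

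From the literature we use the ordering of VASS runs due to Jan\v{c}ar \cite{Jancar}, its amalgamation property \cite{LS15}, Simon's factorization forests \cite{Simon}, and the duality of convex processes \cite[\S39]{Rockafellar}.

\section{Preliminaries}

A \emph{cone} is the set of nonnegative rational combinations of a finite set $G\subseteq\Q^k$, which \emph{generates} it. Equivalently, it is the set of rational solutions of finitely many homogeneous non-strict linear inequalities. We write $\N G$ for the set of nonnegative integer combinations of $G$.

Relations are composed from left to right: $(x,z)\in RS$ if $(x,y)\in R$ and $(y,z)\in S$ for some $y$. Cones in $\Q^d\times\Q^d$ are closed under composition. Such a cone $E$ is \emph{idempotent} if $EE=E$, and we let $\Fix(E)=\{z\mid (z,z)\in E\}$.

\begin{definition}
A relation $R\subseteq\Z^d\times\Z^d$ is \emph{conjunctive} if it is nonempty and is defined by a formula $\exists y\in\Z^e.\ A(x,x',y)\le b$, with $A$ and $b$ integral. Its \emph{shape} is the cone of rational pairs defined by $\exists y\in\Q^e.\ A(x,x',y)\le 0$. Its \emph{periods} form the additive monoid $\per(R)=\{h\in\Z^{2d}\mid R+h\subseteq R\}$.
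\end{definition}

Every Presburger relation is a finite union of conjunctive relations. If $R,S$ are conjunctive and $RS\ne\emptyset$, then $RS$ is conjunctive, its shape is the composition of their shapes, and $\per(R)\per(S)\subseteq\per(RS)$. As in \cite{BIK}, $R$ is called \emph{$*$-consistent} if all its powers are nonempty. The first point below shows that the shape does not depend on the defining formula.

\begin{lemma}\label{lem:basic}
Let $R$ be conjunctive, with shape $C$.
\begin{enumerate}
\item $C$ is the least cone such that finitely many of its translates cover $R$.
\item Every element of $C$ has a positive integer multiple in $\per(R)$.
\item If a finite set $G\subseteq\per(R)$ generates $C$, then $R=B+\N G$ for a computable finite set $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Projecting the standard decomposition of the integer points of a polyhedron \cite[Ch.~16]{Schrijver} gives $R=B_0+\N G_0$, where $B_0,G_0$ are computable finite sets and $G_0$ generates $C$. This proves (2), and shows that translates of $C$ cover $R$. If finitely many translates of a cone $C'$ contain $b+kg$ for all $k\in\N$, then dividing by $k$ gives $g\in C'$. This proves (1). For (3), choose $k\ge1$ with $kG_0\subseteq\N G$, and let $B=B_0+\{\sum_{g\in G_0}c_g g\mid c_g\in\{0,\dots,k-1\}\}$.
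\end{proof}

A \emph{VASS} is a finite graph with an initial and a final state. Each edge carries a possibly empty word over an alphabet $\Sigma$, an update of the counters in $\Z^k$, and an output in $\Z^r$. In a run the counters stay nonnegative. A run is \emph{accepting} if it goes from the initial to the final state and all counters are zero at both ends. Let $\out(\rho)$ be the sum of the outputs of a run $\rho$. A subset of $\Sigma^*\times\Z^r$ is \emph{VASS-definable} if it consists of the words and outputs of the accepting runs of a VASS. For subsets of $\Z^r$ we omit the words.

These sets include the Presburger sets. They are effectively closed under union, under sequential and synchronized products, under linear maps of the outputs, and under Presburger constraints on the outputs. For the last operation, store each output as a difference of two counters and subtract an element of the constraint at the end of the run. Emptiness is the VASS reachability problem, which is decidable \cite{Mayr,Kosaraju} and Ackermann-complete \cite{LS19,CO,Leroux}.

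\section{The Reachability Problem for Machines of a Given Shape}

A \emph{counter machine} $M$ is a finite graph with locations $\linit$ and $\lfin$, in which each transition $t$ carries a word and a conjunctive relation $R_t\subseteq\Z^d\times\Z^d$. Let $C_t$ be the shape of $R_t$ and let $P_t=\per(R_t)$. For a path $w$, we write $R_w$, $C_w$ and $P_w$ for the compositions along $w$. On the empty path these are identity relations. A path is \emph{complete} if it leads from $\linit$ to $\lfin$. The \emph{behavior} of $M$ is
\[
\Beh(M)=\{(\text{word of }w,\ x,\ x')\mid w\text{ is complete and }(x,x')\in R_w\}.
\]

A \emph{network} is a finite family of counter machines and VASS, each with its own alphabet, together with a Presburger constraint on the initial and final values of the machines. Its \emph{reachability problem} asks for a word whose projection on each alphabet is accepted by the corresponding component, with values that satisfy the constraint. With one component this is ordinary reachability. By the closure properties above, the problem is decidable when all behaviors are effectively VASS-definable.

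\subsection{Stretchable Loops}

\begin{definition}
A cone $C\subseteq\Q^d\times\Q^d$ is \emph{stretchable} if $C^m\subseteq C^n$ for some $1\le m<n$.
\end{definition}

\begin{example}\label{ex:loops}
A cone with finitely many powers is stretchable. This applies to the following loops.
\begin{itemize}
\item Octagons. Their shapes are defined by inequalities $\pm x\pm y\le0$. There are $2^{O(d^2)}$ such cones, and Fourier--Motzkin elimination shows that they are closed under composition.
\item Updates $x'=Ax+b$ with a conjunctive guard, where $A$ has finitely many powers.
\item Loops that move all tokens nondeterministically along the edges of a fixed graph on the counters. Here $C^n$ depends only on which counters are joined by a walk of length $n$.
\item A vector addition system with vectors $v_i$, written as $x,x'\ge0$ and $x'=x+\sum_i y_iv_i$, with quantified integers $y_i\ge0$ of sum $1$. Its shape is $x'=x\ge0$.
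\end{itemize}
The cone $0\le x'\le 2x$ is stretchable and has infinitely many powers. The cone $x'\ge2x\ge0$ is not stretchable.\hfill$\blacksquare$
\end{example}

\begin{theorem}\label{thm:loops}
Let $R$ be a conjunctive relation with shape $C$.
\begin{enumerate}
\item If $C$ is stretchable, then every counter machine whose transitions all have shape $C$ has an effectively VASS-definable behavior. In particular, the closed form of $R$ is effectively VASS-definable.
\item If $R$ is $*$-consistent and its closed form is VASS-definable, then $C$ is stretchable.
\end{enumerate}
\end{theorem}

If $R$ is not $*$-consistent, its closed form is a finite union of Presburger sets. The theorem therefore accounts for all conjunctive loops.

\begin{corollary}\label{cor:loops}
\leavevmode
\begin{enumerate}
\item Reachability is decidable for networks of machines in which each strongly connected component either is an elementary cycle $w$ with $C_w$ stretchable, or has a single stretchable shape on all its transitions.
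\item Given $R$ with a stretchable shape and a Presburger set $I\subseteq\Z^d$, it is decidable whether $R$ has an infinite run starting in $I$.
\item If a $*$-consistent $R$ has a Presburger closed form, then its shape has finitely many powers. Among loops with such a shape, it is decidable which have a Presburger closed form.
\end{enumerate}
\end{corollary}

\subsection{Finitary Schemes}

A \emph{scheme} $S$ is a finite graph with locations $\linit,\lfin$, whose edges $t$ carry cones $C_t\subseteq\Q^d\times\Q^d$. A machine is an \emph{instance} of $S$ if it has a graph homomorphism to $S$ that preserves $\linit$ and $\lfin$ and maps each transition to an edge labeled by its shape. Thus an instance may refine the control and choose the constants freely. The scheme is \emph{finitary} if its paths $w$ have finitely many different cones $C_w$. Every octagonal scheme is finitary.

\begin{definition}\label{def:barrier}
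A \emph{barrier} in a scheme consists of a location $\ell$, paths $u$ from $\linit$ to $\ell$ and $v$ from $\ell$ to $\lfin$, nonempty cycles $e,f$ at $\ell$ with cones $E,F$, and a vector $z\in\Fix(E)$, such that
\[
EE=E,\qquad FF=F=EFE,
\]
and no $p,q\in\Q^d$ satisfy
\begin{equation}\label{eq:barrier}
(0,p)\in C_uF,\qquad (p+z,\,q+z)\in F,\qquad (q,0)\in FC_v.
\end{equation}
\end{definition}

Informally, $e$ can hold the value $z$, but $z$ cannot be carried across $f$. This remains so even if the past supplies a correction $p$ and the future absorbs a correction $q$.

\begin{example}\label{ex:barrier}
Take one location with the loops $E:x'=x\ge0$ and $F:x'=x=0$. Then $z=1$ gives a barrier. It also does if $F$ is the reset $x\ge0\wedge x'=0$.

Unguarded affine updates have no barrier. In that case $F$ is the graph of an idempotent matrix $A$, and $p=0$, $q=Az-z$ satisfy (\ref{eq:barrier}).

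There is also no barrier if each strongly connected component is an elementary cycle or has a single shape. Then $E$ and $F$ are idempotent powers of one cone, so $E=F$ and we can take $p=q=0$.\hfill$\blacksquare$
\end{example}

\begin{theorem}\label{thm:dichotomy}
For a finitary scheme $S$, the following are equivalent:
\begin{enumerate}
\item $S$ has no barrier;
\item every instance of $S$ has a VASS-definable behavior;
\item reachability is decidable for networks of instances of $S$ and VASS.
\end{enumerate}
These conditions are decidable. If they hold, the VASS in (2) is computable from the instance. If they fail, reachability is undecidable already for two copies of one fixed instance, with disjoint alphabets, and a VASS.
\end{theorem}

\begin{corollary}\label{cor:oct}
Whether an octagonal scheme has a barrier is decidable in polynomial space. Reachability for instances of barrier-free octagonal schemes is Ackermann-complete.
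\end{corollary}

\section{A Reduction to Vector Addition Systems}

We first give a sufficient condition for VASS-definability. Sections~\ref{sec:loops} and~\ref{sec:schemes} verify it in the two settings above.

\begin{definition}
Let $t_1\cdots t_n$ be a complete path, with positions $0,\dots,n$. Let $i<j$ be positions and let $a,b$ be vectors. A \emph{transport} from $(a,i)$ to $(b,j)$ is a sequence of pairs $(h_k^-,h_k^+)\in P_{t_k}$, for $1\le k\le n$, such that, with $h_0^+=h_{n+1}^-=0$,
\[
h_{k+1}^- - h_k^+=
\begin{cases}
a & \text{if }k=i,\\
-b & \text{if }k=j,\\
0 & \text{for all other }k\in\{0,\dots,n\}.
\end{cases}
\]
A \emph{rational transport} is defined in the same way, with $C_{t_k}$ in place of $P_{t_k}$.
\end{definition}

The sum of a transport from $(a,i)$ to $(b,j)$ and one from $(b,j)$ to $(c,k)$ is a transport from $(a,i)$ to $(c,k)$. The same holds for rational transports.

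\begin{theorem}\label{thm:simulation}
Suppose that the transitions of $M$ are colored, and that each color $c$ has a finite set $G_c\subseteq\Z^{2d}$ such that:
\begin{enumerate}
\item if $t$ has color $c$, then $G_c\subseteq P_t$ and $G_c$ generates $C_t$;
\item if $t_1\cdots t_n$ is complete, $t_i$ and $t_j$ have color $c$, $i<j$ and $(a,b)\in G_c$, then there is a transport from $(a,i-1)$ to $(b,j)$.
\end{enumerate}
Then a VASS defining $\Beh(M)$ is computable from these data.
\end{theorem}

\begin{proof}
The empty path contributes a Presburger set, so we consider paths $t_1\cdots t_n$ with $n\ge1$. We pair the color of $t_k$ with the parity of $k$, which the VASS keeps in its state. The resulting colors $c_k$ satisfy $c_k\ne c_{k+1}$.

By Lemma~\ref{lem:basic}, $R_{t_k}=B_{t_k}+\N G_{c_k}$. Let $U_k$ and $V_k$ be the matrices whose columns are the first and second components of the elements of $G_{c_k}$. The VASS has a counter for each color $c$ and each $g\in G_c$. It follows a complete path, reads its word, and guesses $(a_k,b_k)\in B_{t_k}$ for every step. Along the way it executes $n+1$ phases, in which $\lambda_k,\mu_k$ range over $\N^{G_{c_k}}$.
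\begin{itemize}
\item Phase $0$ adds some $\lambda_1$ to the counters of $c_1$, and outputs $x=a_1+U_1\lambda_1$.
\item Phase $k$, for $0<k<n$, subtracts some $\mu_k$ from the counters of $c_k$ and adds some $\lambda_{k+1}$ to those of $c_{k+1}$, subject to
\begin{equation}\label{eq:phase}
b_k+V_k\mu_k=a_{k+1}+U_{k+1}\lambda_{k+1}.
\end{equation}
\item Phase $n$ subtracts some $\mu_n$ from the counters of $c_n$, and outputs $x'=b_n+V_n\mu_n$.
\end{itemize}
The choices in a phase form a computable semilinear set. They are implemented by one edge for each base vector, followed by loops for its period vectors. Since $c_k\ne c_{k+1}$, each counter moves in one direction during a phase. Hence nonnegativity matters only at the ends of the phases.

A run of $M$ gives an accepting run with $\mu_k=\lambda_k$ for all $k$. Conversely, take an accepting run of the VASS. The counters stay nonnegative and end at zero. We can therefore match the units of the vectors $\lambda_i$ bijectively with the units of the vectors $\mu_j$, so that matched units belong to the same counter and satisfy $i\le j$. For a matched pair on the counter of $(a,b)$, take a transport from $(a,i-1)$ to $(b,j)$. If $i=j$, it consists of $(a,b)$ at step $i$ and zero elsewhere. The sum of all these transports is a sequence $(h_k^-,h_k^+)\in P_{t_k}$ with
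\[
h_1^-=U_1\lambda_1,\qquad h_{k+1}^--h_k^+=U_{k+1}\lambda_{k+1}-V_k\mu_k,\qquad h_n^+=V_n\mu_n.
\]
The pairs $(a_k+h_k^-,\,b_k+h_k^+)$ belong to $R_{t_k}$. By (\ref{eq:phase}), they form a run of $M$ from $x$ to $x'$.
\end{proof}

\subsection{Periodic Points of Cones}

We shall build long transports by letting a value wait at a periodic point. The next theorem provides such points.

\begin{theorem}\label{thm:anchor}
Let $E$ be a cone with $E\subseteq E^2$. Write $x\prec y$ if $(x,y)\in E^n$ for some $n\ge1$. For every $(x,y)\in E$ there is $z\in\Q^d$ with $x\prec z\prec z\prec y$.
\end{theorem}

\begin{proof}
The cones $E^n$, $n\ge1$, increase with $n$. Hence the transitive relation $\prec$ is closed under nonnegative rational combinations. Write $\preceq$ for its reflexive closure. We say that a pair $(x,y)$ is \emph{anchored at $z$} if $x\prec z\prec z\prec y$. A nonnegative combination of anchored pairs is anchored at the same combination of the anchors. So it suffices to anchor the generators $g_1,\dots,g_k$ of $E$.

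For $\lambda\in\Q_{\ge0}^k$, write $g(\lambda)=\sum_j\lambda_jg_j=(U\lambda,V\lambda)$. Each $g_j$ is a composition of two elements of $E$. Thus there are nonnegative rational $k\times k$ matrices $A,B$ with
\[
UA=U,\qquad VA=UB,\qquad VB=V.
\]
In other words, the step $g(\lambda)$ splits into $g(A\lambda)$ followed by $g(B\lambda)$.

Suppose that some generators are not anchored. On their indices, draw an edge from $j$ to $i$ when $(A+B)_{ij}>0$. Let $T$ be a strongly connected component that no edge leaves. Let $A_T,B_T$ be the principal submatrices on $T$, and let $W=A_T+B_T$. From now on $\lambda\ge0$ is supported on $T$. By the choice of $T$,
\[
g(A\lambda)=g(A_T\lambda)+h(\lambda),\qquad g(B\lambda)=g(B_T\lambda)+h'(\lambda),
\]
where $h(\lambda)$ and $h'(\lambda)$ are nonnegative combinations of anchored generators. They are anchored at $\alpha\lambda$ and $\beta\lambda$, respectively, for suitable rational linear maps $\alpha,\beta$. In each of three cases we anchor some $g_j=(x,y)$ with $j\in T$, which is a contradiction. We write $\rho$ for the spectral radius and $\varepsilon_j$ for the $j$-th unit vector.

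\smallskip\noindent
\emph{Case 1: $A_T=0$ or $B_T=0$.} For any $j\in T$, one of the two halves of $g_j$ is anchored. Its anchor is also an anchor of $g_j$.

\smallskip\noindent
\emph{Case 2: $\rho(W)>1$.} The traces of the powers of $W$ are unbounded, so $(W^n)_{jj}\ge1$ for some $j\in T$ and $n\ge1$. Splitting $g_j$ for $n$ rounds gives an $E$-path $x=x_0,\dots,x_L=y$ with $L=2^n$. Let $s=x_1+\dots+x_{L-1}$. Adding the steps of the path gives
\[
g\bigl((A+B)^n\varepsilon_j\bigr)=g_j+(s,s).
\]
Since $(A+B)^n\varepsilon_j\ge\varepsilon_j$, we get $(s,s)\in E$. Each inner point satisfies $x\prec x_i\prec y$. Hence their average $s/(L-1)$ is an anchor of $g_j$.

\smallskip\noindent
\emph{Case 3: $A_T\ne0$, $B_T\ne0$ and $\rho(W)\le1$.} The matrix $W$ is irreducible. By the Perron--Frobenius theorem, decreasing an entry of such a matrix, while keeping it nonnegative, strictly decreases the spectral radius. So $\rho(A_T),\rho(B_T)<1$, and the inverses of $I-A_T$ and $I-B_T$ are nonnegative and rational. Put
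\[
\varphi=\alpha(I-A_T)^{-1},\qquad \psi=\beta(I-B_T)^{-1}.
\]
The first component of $h(\lambda)$ is $U(I-A_T)\lambda$. Replacing $\lambda$ by $(I-A_T)^{-1}\lambda$, and arguing symmetrically with $h'$, we obtain
\begin{equation}\label{eq:flush}
U\lambda\prec\varphi\lambda\prec\varphi\lambda,\qquad \psi\lambda\prec\psi\lambda\prec V\lambda.
\end{equation}

Fix $j\in T$. Call $(\lambda,z)$ \emph{admissible} if some pair $(u,v)$ anchored at $z$ satisfies $x\preceq U\lambda+u$ and $V\lambda+v\preceq y$. The pair $(\varepsilon_j,0)$ is admissible, with $u=v=0$. Admissibility is preserved by the two maps
\[
\mathcal A(\lambda,z)=(A_T\lambda,\ z+\alpha\lambda),\qquad \mathcal B(\lambda,z)=(B_T\lambda,\ z+\beta\lambda).
\]
For $\mathcal A$, use the pair $(u,z)+h(\lambda)$, which is anchored at $z+\alpha\lambda$. Its sum with $g(A_T\lambda)$ is $(U\lambda+u,\ UB\lambda+z)$, and $UB\lambda+z\prec V\lambda+v\preceq y$. For $\mathcal B$, use $(z,v)+h'(\lambda)$ in the same way.

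Let $X=\{z+\varphi\lambda\}$ and $Y=\{z+\psi\lambda\}$, where $(\lambda,z)$ ranges over the admissible pairs. By (\ref{eq:flush}), every $p\in X$ satisfies $x\prec p\prec p$, and every $q\in Y$ satisfies $q\prec q\prec y$.

Since $\varphi=\alpha+\varphi A_T$, the map $\mathcal A$ preserves $z+\varphi\lambda$. Under iteration of $\mathcal A$, the vector $\lambda$ tends to $0$, and so does the difference between $z+\varphi\lambda$ and $z+\psi\lambda$. Hence $X$ lies in the closure of $Y$. Using $\mathcal B$, we see that $Y$ lies in the closure of $X$. The real convex hulls of $X$ and $Y$ thus have the same closure, and so the same nonempty relative interior \cite[Thms.~6.2 and 6.3]{Rockafellar}. Consequently, a convex combination of finitely many points of $X$ equals one of finitely many points of $Y$. These points are rational, so the coefficients can be chosen rational. The common value is an anchor of $g_j$.
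\end{proof}

\begin{corollary}\label{cor:split}
If $E$ is an idempotent cone and $(x,y)\in E$, then $(x,z),(z,y)\in E$ for some $z\in\Fix(E)$.
\end{corollary}

\section{The Acceleration of Stretchable Loops}\label{sec:loops}

\subsection{Construction of the VASS}

\begin{lemma}\label{lem:delay}
Let $E\subseteq E^2$ be a cone. Let $P\subseteq\Z^{2d}$ be an additive monoid that contains a positive integer multiple of each element of $E$. For every $(a,b)\in E$ there is $D\ge1$ such that $D(a,b)\in P^L$ for all $L\ge1$, and an infinite $P$-path starts at $Da$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:anchor}, there are $z$ and $r\ge1$ with $(a,z),(z,z),(z,b)\in E^r$. As the powers of $E$ increase, we can fix rational $E$-paths
\begin{itemize}
\item from $a$ to $b$, of each length $1,\dots,2r-1$;
\item from $a$ to $z$, of each length $r,\dots,2r-1$;
\item from $z$ to $z$ and from $z$ to $b$, of length $r$.
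\end{itemize}
Their concatenations give paths from $a$ to $b$ of every positive length, and an infinite path from $a$. Only finitely many different steps occur, so a single $D$ scales all of them into $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loops}(1)]
Let $C^m\subseteq C^n$ with $m<n$, and let $k\ge m$ be a multiple of $n-m$. Then $E=C^k$ satisfies $E\subseteq E^2$.

Given $M$, form a machine $M'$ whose transitions are the paths of length $k$ with a nonempty relation. They all have shape $E$, and we give them one color. For each path of length less than $k$ that ends in $\lfin$ and has a nonempty relation, add a transition to a new final location. These last transitions get colors of their own, for which condition (2) of Theorem~\ref{thm:simulation} is vacuous. Clearly $\Beh(M')=\Beh(M)$.

Let $P$ be the intersection of the period monoids of the transitions of the main color. By Lemmas~\ref{lem:basic} and~\ref{lem:delay}, $E$ has a finite generating set $G$ contained in $P^L$ for every $L\ge1$. A $P$-path of length $j-i+1$, placed on the steps $i,\dots,j$ and extended by zeros, is the required transport. So Theorem~\ref{thm:simulation} applies. The numbers $m,n$ and the finitely many paths of Lemma~\ref{lem:delay} can be found by exhaustive search.

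For the closed form, take for $M$ the single loop $R$ labeled by one letter, and let the VASS also output the length of its word.
\end{proof}

\subsection{Finalizing the Proof of Theorem~\ref{thm:loops}}

The converse uses a known property of VASS runs \cite{Jancar,LS15}. Its short proof is recalled in Appendix~\ref{app:runs}.

\begin{lemma}\label{lem:amalgam}
The accepting runs of a VASS carry a well-quasi-order $\trianglelefteq$ with the following property. If $\rho\trianglelefteq\rho_1$ and $\rho\trianglelefteq\rho_2$, then for every $k\in\N$ some accepting run has output $\out(\rho_2)+k(\out(\rho_1)-\out(\rho))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:loops}(2)]
Fix a VASS defining the closed form. For $n\ge1$, let $\Omega_n$ be its set of accepting runs with first output $n$. Choose a finite set $\Gamma_n\subseteq\Omega_n$ such that every run of $\Omega_n$ is above a run of $\Gamma_n$. List each $\Gamma_n$ as a sequence and apply Higman's lemma. We obtain $m<n$ such that every run of $\Gamma_m$ is below a run of $\Gamma_n$.

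Let $p_1\in R^m$, and let $\rho_1$ be a run with output $(m,p_1)$. Choose $\rho\in\Gamma_m$ and $\rho_2\in\Gamma_n$ with $\rho\trianglelefteq\rho_1$ and $\rho\trianglelefteq\rho_2$. Let their outputs be $(m,p)$ and $(n,p_2)$. By Lemma~\ref{lem:amalgam}, $p_2+k(p_1-p)\in R^n$ for all $k$. Hence $p_1-p\in C^n$.

There are finitely many possible $p$, so finitely many translates of $C^n$ cover $R^m$. Since $R^m$ is nonempty, its shape is $C^m$. Lemma~\ref{lem:basic}(1) gives $C^m\subseteq C^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loops}]
(1) Stretchability of a cycle does not depend on its starting location, because $(C'C)^{m+1}=C'(CC')^mC$. A complete path passes through each component at most once. The behavior is therefore a finite union of compositions of single transitions and of behaviors covered by Theorem~\ref{thm:loops}(1).

(2) Choose $k$ as in the proof of Theorem~\ref{thm:loops}(1). We may assume that $R^k\ne\emptyset$. Take the VASS of Theorem~\ref{thm:simulation} for the loop $R^k$, with generators scaled as in Lemma~\ref{lem:delay}, and add the semilinear condition $x\in I$ to phase $0$. An infinite run of $R$ from $I$ gives a run with infinitely many phases.

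Conversely, in such a run, match each removed unit with a distinct unit added earlier to the same counter. Use the finite paths of Lemma~\ref{lem:delay} for matched units, and its infinite paths for the other added units. Each path starts at the step where its unit was added, so each step receives finitely many contributions. Summing as in Theorem~\ref{thm:simulation} gives an infinite run of $R^k$ from $I$. Finally, it is decidable whether a VASS has a run visiting a given set of states infinitely often \cite{Habermehl}.

(3) Suppose that the closed form is a finite union of sets $b_i+\N G_i$. All vectors of $G_i$ have a nonnegative first coordinate. Let $G_i^0=\{g\mid(0,g)\in G_i\}$. Each $R^n$ is a finite union of translates of sets $\N G_i^0$. By Lemma~\ref{lem:basic}(1), $C^n$ is generated by a union of some of the $G_i^0$, which leaves finitely many possibilities.

For the second claim, the closed form $X$ is effectively VASS-definable. Hence $\{(p,q)\ge0\mid p-q\in X\}$ is effectively a \emph{VASS section}: a projection of the intersection of a VASS reachability relation with a semilinear set. It is semilinear exactly when $X$ is, and semilinearity of VASS sections is decidable \cite{GCL}.
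\end{proof}

\section{The Dichotomy for Finitary Schemes}\label{sec:schemes}

\subsection{Schemes without Barriers}

Let $M$ be an instance of a finitary scheme without barriers. The scheme obtained from $M$ by replacing relations with their shapes is also finitary and has no barrier, so we work with that one. The \emph{type} of a nonempty path $w$ is the triple formed by its source, its cone $C_w$ and its target. The types, together with a zero for sequences that are not paths, form a computable finite semigroup $\mathcal T$.

We first bound the denominators along all paths.

\begin{lemma}\label{lem:denominators}
For every $h\in\Q^{2d}$ one can compute $D\ge1$ such that $h\in C_w$ implies $Dh\in P_w$, for every path $w$ of $M$.
\end{lemma}

\begin{proof}
For empty paths it suffices that $Dh$ be integral. By Simon's theorem \cite{Simon}, each nonempty path has a factorization tree of height at most $9|\mathcal T|$, whose leaves are transitions. Each inner node has either two children, or children that all have the same idempotent type. We use induction on the height, for all $h$ simultaneously.

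Leaves are covered by Lemma~\ref{lem:basic}(2). For binary nodes, consider each pair of cones $C,C'$ of paths with $h=(x,y)\in CC'$, and fix $z$ with $(x,z)\in C$ and $(z,y)\in C'$. For the other nodes, consider each idempotent cone of a path that contains $h$, and fix $z$ as in Corollary~\ref{cor:split}. Assign $(x,z)$ to the first child, $(z,y)$ to the last child, and $(z,z)$ to all others. Altogether, finitely many pairs are assigned to children. A common multiple of the numbers given by induction for these pairs works for $h$.
\end{proof}

By Ramsey's theorem, there is a computable $K$ such that every path $\pi$ of length $K$ has three positions between which the three factors have the same type. So we can fix a factorization
\[
\pi=\pi'\,e\,e'\,\pi'',
\]
where $e,e'$ are nonempty cycles at one location with the same idempotent cone $E_\pi$. The position between $e$ and $e'$ is the \emph{mark} of $\pi$.

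Cut a complete path $w$ of length $n$ into \emph{blocks} of length $K$, followed by a shorter remainder. Let $i<j$ be the marks of two blocks equal to the same path $\pi$. We write $i\sqsubset j$ if for every $z\in\Fix(E_\pi)$ there is a rational transport from $(z,i)$ to $(z,j)$. Writing $w[i,j]$ for the factor between two positions, such a transport exists exactly when some $p,q$ satisfy
\begin{equation}\label{eq:transport}
(0,p)\in C_{w[0,i]},\qquad (p+z,\,q+z)\in C_{w[i,j]},\qquad (q,0)\in C_{w[j,n]}.
\end{equation}
Since transports can be added, $\sqsubset$ is a strict partial order on the marks of the blocks equal to $\pi$.

\begin{lemma}\label{lem:width}
There is a computable $r$, independent of $w$ and $\pi$, such that these marks can be partitioned into at most $r$ chains of $\sqsubset$.
\end{lemma}

\begin{proof}
By Ramsey's theorem, choose $r$ so that any $r+1$ marks include four marks $i_1<i_2<i_3<i_4$ between which all six factors have the same cone $F$. Then $FF=F$. The factor $w[i_2,i_3]$ begins with $e'$ and ends with $e$, so $E_\pi FE_\pi=F$.

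Put $u=w[0,i_1]$, $f=w[i_2,i_3]$ and $v=w[i_4,n]$. For the marks $i_2,i_3$, condition (\ref{eq:transport}) is exactly (\ref{eq:barrier}). As there is no barrier, $i_2\sqsubset i_3$. Thus antichains have at most $r$ elements, and Dilworth's theorem gives the partition.
\end{proof}

\begin{lemma}\label{lem:positive}
$\Beh(M)$ is effectively VASS-definable.
\end{lemma}

\begin{proof}
Give each block $\pi$ of a complete path a color $(\pi,s)$, with $1\le s\le r$. Call the coloring \emph{proper} if the marks of each color form a chain. By Lemma~\ref{lem:width}, every complete path has a proper coloring.

Whether $i\sqsubset j$ holds is a decidable property of $\pi$ and of the three cones in (\ref{eq:transport}). A finite automaton can therefore recognize the improper colorings, by guessing two blocks and computing these cones. By complementation, we obtain an automaton for the properly colored complete paths. Let it read one colored block at a time, and enter a new final state on reading the remainder. Label its edges by the words and composed relations of what they read, and delete the edges with an empty relation. This is a colored machine $M'$ with $\Beh(M')=\Beh(M)$. Each remainder edge gets a color of its own.

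It remains to check the hypotheses of Theorem~\ref{thm:simulation}. Fix finitely many generators of each $C_\pi$, and let $(a,b)$ be one of them. Applying Corollary~\ref{cor:split} to the factor $ee'$ gives $z\in\Fix(E_\pi)$ with
\[
(a,z)\in C_{\pi'e},\qquad (z,b)\in C_{e'\pi''}.
\]
For each triple of cones for which (\ref{eq:transport}) has a solution, fix one solution $p,q$. Over all $\pi$ and all generators, this gives finitely many pairs $(a,z)$, $(z,b)$, $(0,p)$, $(p+z,q+z)$ and $(q,0)$. Let $D$ be a common multiple of their numbers from Lemma~\ref{lem:denominators}. Then $D(a,b)\in P_\pi\subseteq\per(R_\pi)$.

Consider two blocks of the same color, with marks $i\sqsubset j$. In $M$ there are three transports:
\begin{itemize}
\item from $Da$ at the start of the first block to $(Dz,i)$;
\item from $(Dz,i)$ to $(Dz,j)$;
\item from $(Dz,j)$ to $Db$ at the end of the second block.
\end{itemize}
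Their sum is a transport between two block boundaries. Composing its steps inside each block and inside the remainder gives the required transport in $M'$. So Theorem~\ref{thm:simulation} applies, with the generators multiplied by $D$.
\end{proof}

\subsection{From a Barrier to a Zero Test}

Fix a barrier, with the notation of Definition~\ref{def:barrier}. Note that $EF=FE=F$. After scaling $z$, we may assume that there is an integer run from $z$ to $z$ through the cones of $e$.

We define an instance $Z$. It follows a copy of $uf$ to a central location, where it has three cycles, and leaves along a copy of $fv$. The cycles labeled $\mathsf{inc}$ and $\mathsf{dec}$ are copies of $e$, and the cycle labeled $\mathsf{zero}$ is a copy of $f$. The entry and exit paths carry the empty word. The relation of each transition is the set of integer points of its cone, with two exceptions. On the last transition of $\mathsf{inc}$ this set is translated by $(0,z)$, and on the last transition of $\mathsf{dec}$ it is translated by $(0,-z)$.

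For a word $\sigma$ of length $m$ over these three letters, let $n_i$ be the number of $\mathsf{inc}$ minus the number of $\mathsf{dec}$ among its first $i$ letters.

\begin{lemma}\label{lem:zero}
Suppose that all $n_i$ are nonnegative and that $n_m=0$. Then $(\sigma,0,0)\in\Beh(Z)$ if and only if $n_i=0$ whenever the $i$-th letter is $\mathsf{zero}$.
\end{lemma}

\begin{proof}
If the condition holds, there is a run with value $n_iz$ after $i$ letters, which is zero along all copies of $u$, $f$ and $v$. For the converse we must control all other runs, and we do so with linear forms.

\smallskip\noindent
\emph{Dual cones.} For a cone $C\subseteq\Q^d\times\Q^d$, let $C^\circ$ be the cone of pairs of linear forms $(\kappa,\kappa')$ with $\kappa(x)\ge\kappa'(y)$ for all $(x,y)\in C$. We have $(CC')^\circ=C^\circ C'^\circ$. One inclusion is immediate. For the other, Farkas' lemma supplies the intermediate form, as the multiplier of the equation that identifies the target in $C$ with the source in $C'$.

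Let $\Mon=\Fix(E^\circ)$ be the set of forms that do not increase along $E$, and let $J$ be the identity relation on $\Mon$. Corollary~\ref{cor:split} gives $E^\circ=E^\circ JE^\circ$. Therefore
\begin{equation}\label{eq:dual}
F^\circ=F^\circ JF^\circ=E^\circ JF^\circ JE^\circ.
\end{equation}
In particular, the cone $H=JF^\circ J$ is idempotent.

Let $N^-=\{p\mid(0,p)\in C_uF\}$ and $N^+=\{q\mid(q,0)\in FC_v\}$. Let $L^-$ be the set of forms that are nonpositive on $N^-$, and $L^+$ the set of forms that are nonnegative on $N^+$. With $O=\{(0,0)\}$, we have $\kappa\in L^-$ exactly when $(0,\kappa)\in(OC_uF)^\circ$. Since $FE=FF=F$, the set $L^-$ is closed under successors for $E^\circ$ and $F^\circ$, and each of its elements has an $F^\circ$-predecessor in $L^-$. The symmetric statements hold for $L^+$. With (\ref{eq:dual}) we obtain:
\begin{itemize}
\item[(a)] every form in $L^-\cap\Mon$ has an $H$-predecessor in $L^-\cap\Mon$;
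\item[(b)] every form in $L^+\cap\Mon$ has an $H$-successor in $L^+\cap\Mon$.
\end{itemize}

\noindent
\emph{Three forms.} The barrier condition says that $(z,z)$ is outside the cone $F-(N^-\times N^+)$. Separation gives $\theta\in L^-$ and $\eta\in L^+$ with $(\theta,\eta)\in F^\circ$ and $\theta(z)<\eta(z)$. By (\ref{eq:dual}), we can replace $\theta$ with an $E^\circ$-successor and $\eta$ with an $E^\circ$-predecessor so that $(\theta,\eta)\in H$. As $z\in\Fix(E)$, this does not increase $\theta(z)$ or decrease $\eta(z)$. Corollary~\ref{cor:split}, applied to $H$, now gives a form $\gamma$ with
\[
(\theta,\gamma),\ (\gamma,\gamma),\ (\gamma,\eta)\in H.
\]
It belongs to $L^-\cap L^+\cap\Mon$. Moreover, $\theta(z)<\gamma(z)$ or $\gamma(z)<\eta(z)$.

\smallskip\noindent
\emph{Analysis of a run.} Take a run on $\sigma$ from $0$ to $0$. Let $x_i$ be its value at the central location after $i$ letters, and let $y_i=x_i-n_iz$. Then $y_0\in N^-$ and $y_m\in N^+$. If the $i$-th letter is $\mathsf{inc}$ or $\mathsf{dec}$, then $(y_{i-1}+n_{i-1}z,\ y_i+n_{i-1}z)\in E$, so
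\begin{equation}\label{eq:inc}
\kappa(y_i)\le\kappa(y_{i-1})\qquad\text{for all }\kappa\in\Mon.
\end{equation}
If it is $\mathsf{zero}$, then $(y_{i-1}+n_iz,\ y_i+n_iz)\in F$, so
\begin{equation}\label{eq:test}
\kappa'(y_i)\le\kappa(y_{i-1})+n_i\bigl(\kappa(z)-\kappa'(z)\bigr)\qquad\text{for all }(\kappa,\kappa')\in H.
\end{equation}
Thus $\gamma(y_i)$ never increases. Since $\gamma(y_0)\le0\le\gamma(y_m)$, it is always zero.

Call an index $i$ \emph{faulty} if its letter is $\mathsf{zero}$ and $n_i>0$, and suppose that one exists.

If $\theta(z)<\gamma(z)$, take the first faulty $i$. By (a), (\ref{eq:inc}) and (\ref{eq:test}), induction on $j<i$ shows that every form in $L^-\cap\Mon$ is nonpositive at $y_j$. Then
\[
0=\gamma(y_i)\le\theta(y_{i-1})+n_i\bigl(\theta(z)-\gamma(z)\bigr)<0.
\]
If $\gamma(z)<\eta(z)$, take the last faulty $i$. By (b), backward induction on $j\ge i$ shows that every form in $L^+\cap\Mon$ is nonnegative at $y_j$. Then
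\[
0\le\eta(y_i)\le\gamma(y_{i-1})+n_i\bigl(\gamma(z)-\eta(z)\bigr)<0.
\]
Both cases are impossible.
\end{proof}

\subsection{Finalizing the Proof of Theorem~\ref{thm:dichotomy}}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $S$ has no barrier, Lemma~\ref{lem:positive} gives (2) effectively, and (3) follows.

Suppose that $S$ has a barrier. It is undecidable whether a two-counter Minsky machine, started with zero counters, halts with zero counters \cite{Minsky}. Given such a machine, let a VASS follow its instructions without checking the zero tests. For each operation on counter $k\in\{1,2\}$, the VASS reads the letter $\mathsf{inc}_k$, $\mathsf{dec}_k$ or $\mathsf{zero}_k$. Synchronize it with one copy of $Z$ for each counter, and require zero initial and final values. The VASS enforces the hypotheses of Lemma~\ref{lem:zero}, and the copies of $Z$ then enforce exactly the zero tests. So (3) fails. If the fixed set $\Beh(Z)$ were VASS-definable, these reachability problems would be decidable. So (2) fails too.

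To decide (1), compute the finitely many types of paths of $S$. For each suitable choice of $C_u,E,F,C_v$, test the inclusion of cones
\[
\{(z,z)\mid z\in\Fix(E)\}\subseteq F-(N^-\times N^+).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oct}]
An octagonal cone is described by $O(d^2)$ inequalities. Guess $u,e,f,v$ one edge at a time, storing only their endpoints and cones. If some $z$ gives a barrier, then so does a generator of $\Fix(E)$, which can be chosen of polynomial size. Guess it, and check Definition~\ref{def:barrier} by linear programming. Savitch's theorem gives the space bound.

For an instance of an octagonal scheme, $|\mathcal T|$ is at most exponential. The construction of Lemma~\ref{lem:positive} uses Ramsey bounds, operations on finite automata, linear programming (which also finds the point of Corollary~\ref{cor:split}) and Presburger computations. Its only recursion, in Lemma~\ref{lem:denominators}, has depth at most $9|\mathcal T|$. It is therefore primitive recursive, and the upper bound follows from \cite{LS19}. Every VASS is an instance of the one-loop scheme $x'=x\ge0$, so the lower bound follows from \cite{CO,Leroux}.
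\end{proof}

\section*{Conclusions}

The shape of a $*$-consistent conjunctive loop determines whether a VASS can accelerate it. For finitary schemes, including all octagonal ones, the shapes determine whether reachability in networks is decidable, and flatness is one of several ways to avoid a barrier.

Three questions remain open. First, stretchability is semi-decidable and holds automatically for the classes listed in Example~\ref{ex:loops}, but we do not know whether it is decidable. Second, for a shape that is not stretchable we prove that acceleration by a VASS is impossible; we do not prove that reachability is undecidable. Third, the two copies in Theorem~\ref{thm:dichotomy} cannot always be replaced by one, because reachability is decidable for VASS with one zero-tested counter \cite{Reinhardt}. A classification for networks with a single instance would have to account for nested zero tests.

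\appendix
\section{Proof of Lemma~\ref{lem:amalgam}}\label{app:runs}

Represent a run by the sequence of its edges, each paired with the counter vector before it. Let $\rho\trianglelefteq\rho'$ if $\rho$ embeds as a subsequence of $\rho'$, with equal edges and with vectors in $\rho'$ that are componentwise at least as large. This is a well-quasi-order by the lemmas of Dickson and Higman.

Let $\rho=t_1\cdots t_n$, and write $\rho_s=\sigma_0^s\,t_1\,\sigma_1^s\cdots t_n\,\sigma_n^s$ for $s=1,2$, according to the embeddings. Each $\sigma_i^s$ is a cycle at the state reached by $\rho$ after $i$ edges. Let $v_i^s\ge0$ be the excess of the counters of $\rho_s$ over those of $\rho$ at the edge $t_i$, and put $v_0^s=v_{n+1}^s=0$. Consider
\[
\rho_3=\sigma_0^1\sigma_0^2\;t_1\;\sigma_1^1\sigma_1^2\cdots t_n\;\sigma_n^1\sigma_n^2.
\]
During $\sigma_i^1$ its counters are those of $\rho_1$ plus $v_i^2$. During $\sigma_i^2$ they are those of $\rho_2$ plus $v_{i+1}^1$. So $\rho_3$ is an accepting run, $\rho\trianglelefteq\rho_3$, and
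\[
\out(\rho_3)=\out(\rho_2)+\out(\rho_1)-\out(\rho).
\]
Repeating the construction with $\rho_3$ in place of $\rho_2$ proves the lemma.\qed

\end{document}
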